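# Perverse Sheaves on affine Grassmannians and the Dual Group: a Counting Argument

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short proof of the geometric Satake equivalence with coefficients in a ring. Let $G$ be a connected complex reductive group, $\mathcal G$ its affine Grassmannian, and $k$ a commutative Noetherian ring of finite global dimension. Write $\mathsf P(k)$ for the category of $G(\mathbb C[[t]])$-equivariant perverse $k$-sheaves on $\mathcal G$ with finite dimensional support. Write $\check G_k$ for the split reductive group over $k$ whose root datum is dual to that of $G$.

**Theorem 1.1.** *Global cohomology lifts to an equivalence of symmetric tensor categories from $\mathsf P(k)$, with the convolution product, to the category of representations of $\check G_k$ on finitely generated $k$-modules.*

The theorem is due to Mirković and Vilonen, after work in characteristic zero by Lusztig [Lu], Ginzburg [Gi], and Beilinson and Drinfeld [BD]. It was announced in [MV1, §§5–6] and proved in [MV2]; a detailed account is [BR]. The hard point is that the group scheme attached to $\mathsf P(k)$ is reduced and reductive in characteristic $p$. In [MV2] this is obtained by analyzing projective objects over $\mathbb Z$, restricting to Levi subgroups, and applying the theorem of Prasad and Yu on quasi-reductive group schemes [PY]. The shorter identification of Fargues and Scholze [FS, Ch. VI] uses the decomposition theorem, constant term functors, a computation in rank one, the maximality of hyperspecial subgroups, and a lemma from [PY]. Both reach characteristic $p$ through an integral group scheme. The lack of a direct argument is pointed out in the introduction of [MV2], and again in [R].

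Our proof differs in two ways. First, we treat fields directly, by counting functions on the group. Geometry bounds the dimension of the space of matrix coefficients with weights of norm at most $r$ by a number $D(r)$ independent of the field. The reductive quotient of the reduced subgroup already attains this bound. A nilpotent function or a unipotent radical would force $D(r+c)\ge 2D(r)$ for a fixed $c$ and all $r$, whereas $D$ has polynomial growth. Secondly, the same count gives flatness over $\mathbb Z$, so rings are deduced from fields. We use no Levi subgroups, rank one computations, Bruhat–Tits theory or results of [PY]. Nor do we use the decomposition theorem, parity vanishing of stalks, semismallness, or standard filtrations of projectives.

To our knowledge the doubling argument (Lemma 6.4) and its use are new. Sections 2–5 follow the plan of [MV1, MV2], with some shortcuts: the weight functors, the dimension estimate and the projective objects all come from there, and we prove what we need about them. Fusion is Drinfeld's idea, its treatment by nearby cycles follows Gaitsgory [Ga], and Lemma 4.3 is a case of Braden's theorem [Br]. Reading a root datum off weight polytopes is standard (compare [Gi], [Ch]), and Frobenius quotients are used for this purpose in [MV2]. The self-extension argument in Lemma 6.3 is attributed to Soergel in [MV1]. A change of center similar to ours occurs in [FS].

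We take for granted the basic geometry of $\mathcal G$, general sheaf theory, and textbook facts on algebraic groups. Two of the latter are stated as (6.1) and (7.1).

## 2. The Convolution Product

Put $\mathcal O=\mathbb C[[t]]$, $\mathcal K=\mathbb C((t))$ and $\mathcal G=G(\mathcal K)/G(\mathcal O)$. Sheaves are taken in the classical topology, and all operations on them, including $\boxtimes$, are derived. Fix a maximal torus and a Borel subgroup $T\subset B$. Let $N,\bar N$ be the unipotent radicals of $B$ and its opposite, and let $W$ be the Weyl group, with longest element $w_0$.

Let $X=X_*(T)$, with dominant cone $X^+$ and coroot lattice $Q$. Write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive coroots. Put $\operatorname{ht}\nu=\langle\rho,\nu\rangle$, where $2\rho$ is the sum of the positive roots. Each $\nu\in X$ gives a point $L_\nu=t^\nu G(\mathcal O)$. We call $\pi\subset X^+$ *saturated* if it is finite and contains, with $\lambda$, every dominant $\mu\le\lambda$. The following facts are standard; see [Z].

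**(2.1)** The $G(\mathcal O)$-orbits are the $\mathcal G_\lambda=G(\mathcal O)L_\lambda$, $\lambda\in X^+$. The orbit $\mathcal G_\lambda$ is smooth and simply connected, of dimension $2\operatorname{ht}\lambda$. Its $T$-fixed points are the $L_\nu$ with $\nu\in W\lambda$, and its closure is $\bigcup_{\mu\le\lambda}\mathcal G_\mu$. For saturated $\pi$, the union $\mathcal G_\pi=\bigcup_{\lambda\in\pi}\mathcal G_\lambda$ has an equivariant closed embedding in the projective space of a representation of $T$.

**(2.2)** The sets $S_\nu=N(\mathcal K)L_\nu$ partition $\mathcal G$, and so do the sets $T_\nu=\bar N(\mathcal K)L_\nu$. Let $s\in\mathbb C^*$ act through the sum of the positive coroots. Then $S_\nu$ consists of the points tending to $L_\nu$ as $s\to0$, and $T_\nu$ of those tending to $L_\nu$ as $s\to\infty$.

In particular $\mathcal G$ splits into open and closed pieces indexed by $X/Q$. The integer $2\operatorname{ht}$ has constant parity on each coset, and we call a piece even or odd accordingly. We write $\mathsf P_\pi(k)\subset\mathsf P(k)$ for the objects supported on $\mathcal G_\pi$.

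For equivariant complexes $A$ and $B$, the pullback of $A\boxtimes B$ to $G(\mathcal K)\times\mathcal G$ descends to $G(\mathcal K)\times_{G(\mathcal O)}\mathcal G$. Let $A\circledast B$ be its direct image under multiplication. This operation is associative, and its unit is the skyscraper at $L_0$. The convolution of $A,B\in\mathsf P(k)$ is
$$A*B={}^p\mathrm H^0(A\circledast B).$$
The next section shows that $\circledast$ is right $t$-exact. Hence $*$ is right exact in each variable and inherits the associativity constraint.

## 3. The Commutativity Constraint

We recall the spaces of Beilinson and Drinfeld for the affine line [BD], [Z]. A point of $\mathcal G^{(n)}$ consists of $(x_1,\dots,x_n)\in\mathbb A^n$ and a $G$-torsor on $\mathbb A^1$ trivialized away from the $x_i$. A point of $\widetilde{\mathcal G}^{(n)}$ consists of $(x_1,\dots,x_n)$, torsors $\mathcal F_0,\dots,\mathcal F_n$ with $\mathcal F_0$ trivial, and isomorphisms $\mathcal F_{i-1}\cong\mathcal F_i$ away from $x_i$. Keeping only $\mathcal F_n$, and then only the points, gives ind-proper maps
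$$\widetilde{\mathcal G}^{(n)}\xrightarrow{\ m\ }\mathcal G^{(n)}\xrightarrow{\ \mathrm{pr}\ }\mathbb A^n .$$

The coordinates $t-x_i$ make $\widetilde{\mathcal G}^{(n)}$ a tower of $n$ locally trivial fibrations over $\mathbb A^n$, with fiber $\mathcal G$ and structure group $G(\mathcal O)$. So $A_1,\dots,A_n\in\mathsf P(k)$ define a complex on $\widetilde{\mathcal G}^{(n)}$ which is locally $k_{\mathbb A^n}\boxtimes A_1\boxtimes\dots\boxtimes A_n$. Let $\mathcal C=\mathcal C(A_1,\dots,A_n)$ be its direct image under $m$.

Over the set $\Omega$ of distinct points, $\mathcal G^{(n)}$ is $\Omega\times\mathcal G^n$ and $\mathcal C$ is $k_\Omega\boxtimes A_1\boxtimes\dots\boxtimes A_n$. Over the small diagonal $\Delta$, it is $\Delta\times\mathcal G$ and $\mathcal C$ is $k_\Delta\boxtimes(A_1\circledast\dots\circledast A_n)$.

**Lemma 3.1.** *a) The cohomology sheaves of $\mathrm{pr}_*\mathcal C$ are constant.*

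*b) For every $l$, the sheaf ${}^p\mathrm H^l(\mathcal C(A,B)[2])$ is the intermediate extension of $k_\Omega[2]\boxtimes{}^p\mathrm H^l(A\boxtimes B)$. Its restriction over $\Delta$ is $k_\Delta[2]\boxtimes{}^p\mathrm H^l(A\circledast B)$.*

*Proof.* By its local product form, the complex on $\widetilde{\mathcal G}^{(n)}$ is locally acyclic over $\mathbb A^n$. Its support is proper over $\mathbb A^n$, which gives a).

For $n=2$ the product form also shows that its vanishing cycles for $x_1-x_2$ are zero. By properness the same holds for $\mathcal C$. Suitably shifted, nearby and vanishing cycles are $t$-exact [KS, §10.3]. So each ${}^p\mathrm H^l(\mathcal C[2])$ has zero vanishing cycles, and therefore has no nonzero subquotient supported over $\Delta$. Moreover, for $\mathcal C$ and for its perverse cohomology sheaves, restriction over $\Delta$ agrees with nearby cycles. This gives b). ∎

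As $A\boxtimes B$ lies in perverse degrees $\le0$, so does $A\circledast B$. If the former is perverse, so is the latter.

Exchanging $x_1$ and $x_2$ is an involution of $\mathcal G^{(2)}$. It flips the two factors over $\Omega$ and is the identity over $\Delta$. By b), the flip of external products extends uniquely across $\Delta$ and gives a natural isomorphism $A*B\cong B*A$. Following Beilinson and Drinfeld, we multiply it by $-1$ when $A$ and $B$ are both supported on odd pieces. This is the commutativity constraint in Theorem 1.1.

## 4. The Fiber Functor

For a dominant character $\chi$ of $T$, let $v_\chi$ be a highest weight vector in the corresponding simple $G$-module. Since $N$ fixes $v_\chi$,
$$g^{-1}v_\chi\text{ has a pole of order exactly }\langle\chi,\nu\rangle\quad\text{if } gG(\mathcal O)\in S_\nu. \tag{4.1}$$
Write $\mu\preceq\nu$ if $\langle\chi,\mu\rangle\le\langle\chi,\nu\rangle$ for all dominant $\chi$. For $\mu\ne\nu$ this implies $\operatorname{ht}\mu<\operatorname{ht}\nu$. By (4.1), the set $S_{\preceq\nu}=\bigcup_{\mu\preceq\nu}S_\mu$ is closed.

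**Lemma 4.2.** *When nonempty, $S_\nu\cap\mathcal G_\lambda$ has dimension at most $\operatorname{ht}(\lambda+\nu)$, and $T_\nu\cap\mathcal G_\lambda$ has dimension at most $\operatorname{ht}(\lambda-\nu)$.*

*Proof.* Let $Y\subset\overline{\mathcal G_\lambda}$ be closed, irreducible and $T$-stable, with $Y\cap S_\nu$ dense. Then $L_\nu\in Y\subset S_{\preceq\nu}$. We prove $\dim Y\le\operatorname{ht}(\lambda+\nu)$ by induction on $\dim Y$. For a point this holds because $\nu\ge w_0\lambda$.

Otherwise, choose a $T$-stable hyperplane missing $L_\nu$, and a component $Y'$ of its intersection with $Y$. Then $Y'$ is closed and $T$-stable and misses $L_\nu$, so it misses $S_\nu$. Thus $Y'\cap S_\mu$ is dense in $Y'$ for some $\mu\in\nu+Q$ with $\operatorname{ht}\mu\le\operatorname{ht}\nu-1$. Hence $\dim Y=\dim Y'+1\le\operatorname{ht}(\lambda+\nu)$.

The second bound follows from $T_\nu=w_0S_{w_0\nu}$. ∎

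**Lemma 4.3.** *For $A\in\mathsf P(k)$ there is a natural isomorphism $\mathrm H^i_{T_\nu}(\mathcal G,A)\cong \mathrm H^i_c(S_\nu,A)$.*

*Proof.* We work inside some $Z=\mathcal G_\pi\subset\mathbb P(V)$ containing the support of $A$. Grade $V$ by the weights of $\mathbb C^*$, and let $a(\nu)$ be the weight of the line $L_\nu$. Put
$$Z_n=Z\cap\mathbb P(V_{\ge n})=\bigcup_{a(\nu)\ge n}S_\nu,\qquad U_n=Z\smallsetminus\mathbb P(V_{<n})=\bigcup_{a(\nu)\ge n}T_\nu .$$
Choose a Hermitian norm for which the grading is orthogonal. The function $f=|v_{<n}|/|v_{\ge n}|:U_n\to[0,\infty)$ is proper, with zero set $Z_n$. It maps each $\mathbb R_{>0}$-orbit in $U_n\smallsetminus Z_n$ homeomorphically onto $(0,\infty)$, so $U_n\smallsetminus Z_n\cong f^{-1}(1)\times(0,\infty)$. The cohomology sheaves of $A$ are constant along these orbits, and so those of $f_*A$ are constant on $(0,\infty)$. Therefore $\mathrm H^*(U_n,A)\to \mathrm H^*(Z_n,A)$ is an isomorphism.

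Comparing $n$ and $n+1$, we get
$$\bigoplus_{a(\nu)=n}\mathrm H^*_{T_\nu}(\mathcal G,A)=\mathrm H^*(U_n,U_{n+1};A)\xrightarrow{\ \sim\ }\mathrm H^*(Z_n,Z_{n+1};A)=\bigoplus_{a(\nu)=n}\mathrm H^*_c(S_\nu,A).$$
On the summand $\nu$ this map factors through cohomology of $Z_n$ with supports in $T_\nu\cap Z_n=\{L_\nu\}$. So it respects the two direct sums. ∎

Put $F(A)=\mathrm H^*(\mathcal G,A)$ and $F_\nu(A)=\mathrm H_c^{2\operatorname{ht}\nu}(S_\nu,A)$. We call $\nu$ a *weight* of $A$ if $F_\nu(A)\neq0$.

**Theorem 4.4.** *Let $A\in\mathsf P(k)$.*

*a) $\mathrm H^i_c(S_\nu,A)=0$ for $i\ne2\operatorname{ht}\nu$. Hence $F_\nu$ is exact, and $F_\nu({}^p\mathrm H^lM)=\mathrm H_c^{l+2\operatorname{ht}\nu}(S_\nu,M)$ for every bounded equivariant complex $M$.*

*b) If $Y$ is a closed union of sets $S_\nu$, then $\mathrm H^*(Y,A)=\bigoplus_{S_\nu\subset Y}F_\nu(A)$, and restriction maps are the projections. In particular $F=\bigoplus F_\nu$.*

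*c) If $\mathcal G_\lambda$ is open in the support of $A$, every $\nu\in W\lambda$ is a weight of $A$. Hence $F$ is faithful, and $A\in\mathsf P_\pi(k)$ if and only if its weights lie in $W\pi$.*

*Proof.* a) Filter by the orbits $\mathcal G_\lambda$. The restriction of $A$ to $\mathcal G_\lambda$ lies in degrees $\le-2\operatorname{ht}\lambda$, so Lemma 4.2 gives $\mathrm H_c^i(S_\nu,A)=0$ for $i>2\operatorname{ht}\nu$. The $!$-restriction has constant cohomology sheaves in degrees $\ge-2\operatorname{ht}\lambda$, and $T_\nu$ meets the manifold $\mathcal G_\lambda$ in complex codimension at least $\operatorname{ht}(\lambda+\nu)$. So $\mathrm H^i_{T_\nu}(\mathcal G,A)=0$ for $i<2\operatorname{ht}\nu$. Now apply Lemma 4.3.

b) Work on one piece of $\mathcal G$. Let $Y_n$ be the closed union of the $S_\nu\subset Y$ with $2\operatorname{ht}\nu\le n$. The layer $Y_n\smallsetminus Y_{n-1}$ is a topological disjoint union of sets $S_\nu$. It contributes only in degree $n$, and the $n$ that occur all have the same parity. The long exact sequences give $\mathrm H^n(Y,A)\cong \mathrm H^n(Y_n,A)\cong \mathrm H^n_c(Y_n\smallsetminus Y_{n-1},A)$, naturally in $Y$.

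c) The complement of $\mathcal G_\lambda$ in the support is closed and $T$-stable and misses $L_\nu$, so it misses $S_\nu$. Up to shift, $\mathrm H^*_c(S_\nu,A)$ is thus the compactly supported cohomology of the nonempty variety $S_\nu\cap\mathcal G_\lambda$ with nonzero constant coefficients. This is nonzero in top degree, and a) applies. ∎

Let $\mathcal I_!(\lambda)$, $\mathcal I_*(\lambda)$ and $\mathcal I_{!*}(\lambda)$ be the perverse $!$-, $*$- and intermediate extensions of $k_{\mathcal G_\lambda}[2\operatorname{ht}\lambda]$. By a),
$$F_\nu(\mathcal I_!(\lambda))=\mathrm H_c^{2\operatorname{ht}(\lambda+\nu)}(S_\nu\cap\mathcal G_\lambda,k).$$
By Lemma 4.2 this is the free module on the components of dimension $\operatorname{ht}(\lambda+\nu)$. So $F(\mathcal I_!(\lambda))$ is free, of a rank $d_\lambda$ which does not depend on $k$. Verdier duality then gives, over every field,
$$\dim F(\mathcal I_!(\lambda))=\dim F(\mathcal I_*(\lambda))=d_\lambda. \tag{4.5}$$

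We call $A\in\mathsf P(k)$ *flat* if $F(A)$ is a projective $k$-module.

**Proposition 4.6.** *For flat $A$ and $B$, the complex $A\circledast B$ is perverse, and there is a natural isomorphism $\psi:F(A)\otimes F(B)\to F(A*B)$. It respects the unit, the associativity and commutativity constraints, and the $X$-gradings.*

*Proof.* The Künneth formula and Theorem 4.4 for $G\times G$ show that $A\boxtimes B$ is perverse. Hence so is $A\circledast B$. The total cohomology sheaf of $\mathrm{pr}_*\mathcal C(A,B)$ is constant. Over $\Omega$ it is identified with $F(A)\otimes F(B)$, and its stalk at $0$ is $F(A*B)$. This defines $\psi$, which clearly respects the unit. It respects commutativity because the sign inserted in section 3 cancels the sign in the Künneth formula.

For associativity consider $\mathcal C(A_1,A_2,A_3)$. Over the plane $x_1=x_2$ it is $\mathcal C(A_1*A_2,A_3)$, and where $x_3\ne x_1,x_2$ it is $\mathcal C(A_1,A_2)\boxtimes\mathcal C(A_3)$. Thus $\psi(\psi\otimes1)$ is parallel transport from $\Omega$ to $0$ by way of this plane. Likewise $\psi(1\otimes\psi)$ is transport by way of $x_2=x_3$. The two agree by Lemma 3.1a.

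Finally let $a\in F_\mu(A*B)$, and let $\nu=\nu_1+\nu_2\ne\mu$. We must show that $\psi^{-1}(a)$ has no component in $F_{\nu_1}(A)\otimes F_{\nu_2}(B)$. Restrict to the line $(x_1,x_2)=(x,0)$. Take the part of the support of $\mathcal C$ over $x\neq0$ which lies in $S_{\preceq\nu_1}\times S_{\preceq\nu_2}$, and let $Y$ be its closure.

At each point of $Y$, the trivialization makes $v_\chi$ a rational section of the vector bundle associated to the torsor. By (4.1),
$$(t-x)^{\langle\chi,\nu_1\rangle}\,t^{\langle\chi,\nu_2\rangle}\,v_\chi$$
is regular when $x\ne0$. Regularity is a closed condition, so the fiber $Y_0$ lies in $S_{\preceq\nu}$.

We may assume $\operatorname{ht}\mu=\operatorname{ht}\nu$, since $\psi$ preserves cohomological degree. Then $\mu\not\preceq\nu$, so $a$ vanishes on $Y_0$ by Theorem 4.4b. By proper base change its parallel transport vanishes on $Y_x$ for small $x$. So $\psi^{-1}(a)$ vanishes on $S_{\preceq\nu_1}\times S_{\preceq\nu_2}$, and Theorem 4.4b finishes the proof. ∎

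## 5. The group scheme

Let $\Lambda_\pi(k)$ be the algebra of endomorphisms of the functor $F$ on $\mathsf P_\pi(k)$.

**Proposition 5.1.** *On $\mathsf P_\pi(k)$ the functor $F$ is represented by a projective object $P_\pi$, and it gives an equivalence with the category of finitely generated $\Lambda_\pi(k)$-modules. The $k$-module $\Lambda_\pi(k)=F(P_\pi)$ is finitely generated, and $\Lambda_\pi(k)=k\otimes\Lambda_\pi(\mathbb Z)$.*

*Proof.* The group $G(\mathcal O)$ acts on $\mathcal G_\pi$ through a connected algebraic group. The forgetful functor on the equivariant derived category has a left adjoint $\mathrm{Av}_!$, averaging with proper supports [BL, §3.7]. Put
$$M=\mathrm{Av}_!\Big(\bigoplus_{\nu\in W\pi}k_{T_\nu\cap\mathcal G_\pi}[-2\operatorname{ht}\nu]\Big),$$
where the constant sheaves are extended by zero. By 4.3 and 4.4, for perverse $A$ the group $\operatorname{Hom}(M,A[i])$ is $F(A)$ if $i=0$ and is zero otherwise. So $M$ lies in perverse degrees $\le0$, and $P_\pi={}^p\mathrm H^0M$ represents $F$.

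Since $F$ is exact and faithful, $P_\pi$ is projective, and generators of $F(A)$ give a surjection $P_\pi^n\to A$. The equivalence is now Morita's theorem, and $\Lambda_\pi(k)=\operatorname{End}(P_\pi)^{\mathrm{op}}=F(P_\pi)$.

The complex $M$, the unit of adjunction and the map in Lemma 4.3 all commute with derived extension of scalars, which is right $t$-exact. So $P_\pi(k)={}^p\mathrm H^0(k\otimes^LP_\pi(\mathbb Z))$, compatibly with the universal elements of $F(P_\pi)$. Theorem 4.4a gives the last assertion. ∎

For $\sigma\subset\pi$, the largest quotient of $P_\pi$ supported on $\mathcal G_\sigma$ represents $F$ on $\mathsf P_\sigma(k)$. It is therefore $P_\sigma$, and $\Lambda_\pi\to\Lambda_\sigma$ is onto. Put
$$D(\pi)=\sum_{\lambda\in\pi}d_\lambda^2 .$$

**Proposition 5.2.** *If $k$ is a field, then $\dim\Lambda_\pi(k)\le D(\pi)$.*

*Proof.* Let $\lambda$ be maximal in $\pi$. On the open orbit $\mathcal G_\lambda$, the sheaf $P_\pi$ is constant of rank $\dim\operatorname{Hom}(P_\pi,\mathcal I_*(\lambda))=d_\lambda$. Adjunction gives an exact sequence
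$$\mathcal I_!(\lambda)^{\oplus d_\lambda}\to P_\pi\to P_{\pi\smallsetminus\lambda}\to0 .$$
Apply $F$, and use (4.5) and induction. ∎

Let $\check T_k=\operatorname{Spec}k[X]$ be the dual torus.

**Proposition 5.3.** *Suppose that all $\Lambda_\pi(k)$ are free over $k$. Put $C_\pi=\Lambda_\pi(k)^*$ and $C=\bigcup_\pi C_\pi$.*

*a) $C$ is the coordinate ring of a flat affine monoid scheme $\widetilde G_k$. The functor $F$ identifies $\mathsf P(k)$ with $\operatorname{Rep}\widetilde G_k$, and it is a symmetric tensor functor on flat objects.*

*b) The $X$-grading defines a closed embedding $\check T_k\to\widetilde G_k$.*

*c) If $k$ is a field, then $\widetilde G_k$ is a group scheme.*

*d) If the hypothesis holds for $\mathbb Z$, it holds for every $k$, and $\widetilde G_k$ is the base change of $\widetilde G_{\mathbb Z}$.*

*Proof.* a) The $C_\pi$ are free coalgebras of finite rank, and the inclusions between them split as $k$-modules. So by 5.1, $\mathsf P(k)$ is the category of $C$-comodules finitely generated over $k$. The $P_\pi$ are flat. By Yoneda's lemma, the endomorphisms of $F\otimes F$ on pairs of flat objects of $\mathsf P_\pi\times\mathsf P_\sigma$ form the algebra $\Lambda_\pi\otimes\Lambda_\sigma$. Thus $\psi$ gives algebra maps $\Lambda_\tau\to\Lambda_\pi\otimes\Lambda_\sigma$ for large $\tau$. Their duals define a coalgebra map $C\otimes C\to C$ for which $\psi$ is a map of comodules. By 4.6 this product is associative, commutative and unital.

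b) The grading gives a homomorphism by 4.6. The projectors onto the $F_\nu$, $\nu\in W\pi$, are orthogonal idempotents of $\Lambda_\pi(k)$. They are nonzero modulo every maximal ideal of $k$, as one sees on the free modules $F(\mathcal I_!(\lambda))$. So $C_\pi$ maps onto the span of $W\pi$ in $k[X]$.

c) By 4.4c, an object with one-dimensional cohomology is a skyscraper at some $L_\lambda$ with $\lambda$ central. The skyscraper at $L_{-\lambda}$ is its inverse. So the determinant of every representation is a unit of $C$, and every point of $\widetilde G_k$ acts invertibly on every representation. The inverse of a tensor automorphism is a tensor automorphism, so every point is invertible (compare [DM]).

d) This follows from 5.1, since $\mathcal C$ and $\psi$ commute with extension of scalars. ∎

## 6. The dual group

In this section $k$ is an algebraically closed field. From here until the last step of section 7, *we assume that the center of $G$ is connected*. The simple roots of $G$ are then part of a basis of $X^*(T)$.

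For an affine group scheme $H$ containing $\check T$, let $k[H]_\pi$ be the span of the matrix coefficients of the representations whose weights lie in $W\pi$. Equivalently, it is the largest submodule of the right regular representation with such weights. For example, $k[\widetilde G_k]_\pi=C_\pi$. We use the description of this filtration due to Donkin and Koppinen [J, II.4.20, II.A.15].

**(6.1)** Let $R=\check G_k$, and let $\nabla(\lambda)$ be the induced module of highest weight $\lambda$, whose dimension is given by Weyl's formula. If $\lambda$ is maximal in $\pi$, then $k[R]_\pi/k[R]_{\pi\smallsetminus\lambda}\cong\nabla(-w_0\lambda)\boxtimes\nabla(\lambda)$ as $R\times R$-modules.

The simple $\widetilde G_k$-modules are the $V_\lambda=F(\mathcal I_{!*}(\lambda))$, $\lambda\in X^+$. By 4.4c the weights of $V_\lambda$ include $W\lambda$, are $\le\lambda$, and lie in the convex hull of $W\lambda$. It follows that $V_{\lambda+\mu}$ is a subquotient of $V_\lambda\otimes V_\mu$.

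Fix a finite generating set $\Gamma$ of the monoid $X^+$. Let $V$ be any finite dimensional representation containing the $V_\gamma$, $\gamma\in\Gamma$, and let $H\supset\check T$ be the scheme-theoretic image of $\widetilde G_k$ in $GL(V)$. Then the $V_\lambda$ are exactly the simple $H$-modules, and $k[\widetilde G_k]$ is the union of the $k[H]$ as $V$ varies.

The group $H$ is connected. Indeed, a representation of $\pi_0(H)$ has only the weight $0$, so it comes from a sheaf supported at $L_0$ and is trivial. Let $H_0=H_{\mathrm{red}}$, let $U$ be its unipotent radical, and put $R=H_0/U$. Both $H_0$ and $R$ contain $\check T$.

In characteristic $p$, choose a power $q$ of $p$ such that $f^q=0$ for all nilpotent $f\in k[H]$. Frobenius is then a faithfully flat homomorphism
$$\varphi:H\to H_0^{(q)}$$
with finite kernel $K$, and its restriction to $H_0$ is still faithfully flat. In characteristic zero put $q=1$ and $\varphi=\mathrm{id}$.

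**Lemma 6.2.** *The torus $\check T$ is maximal in $R$, and the root datum of $(R,\check T)$ is dual to that of $(G,T)$.*

*Proof.* Let $E$ be a simple $R$-module. The pullback along $\varphi$ of its twist $E^{(q)}$ is a simple $H$-module. This module determines $E$, and its weights are those of $E$ multiplied by $q$. So it is $V_{q\lambda}$ for some $\lambda=\lambda(E)\in X^+$, and the weight polytope of $E$ has vertex set $W\lambda$. The injective map $E\mapsto\lambda(E)$ is also onto $X^+$: take a composition factor of $V_\lambda|_{H_0}$ in which the weight $\lambda$ occurs.

Choose a maximal torus $T'\supset\check T$ of $R$, and positive roots for which the cocharacter $2\rho$ of $\check T$ is dominant. The highest weight of $E$ restricts to a weight of maximal height, hence to $\lambda(E)$. So restriction is a bijection $X^*(T')^+\to X^+$. These monoids generate their lattices. Therefore $T'=\check T$, and the two dominant chambers coincide.

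The orbit of $\lambda\in X^+$ under the Weyl group of $R$ is the vertex set of the weight polytope, which is $W\lambda$. Since $X^+$ is not covered by finitely many proper subspaces, this Weyl group is $W$. The simple reflections agree as well, being those in the walls of the common chamber.

Let $\alpha$ be a simple root of $G$, and $\beta$ the simple root of $R$ with the same reflection. Then $\beta=c\,\alpha^\vee$ and $\beta^\vee=\alpha/c$ for some rational $c>0$. The pieces of $\mathcal G$ split $V$ into $H$-submodules, each with weights in a single coset of $Q$. So the weights of $\operatorname{Lie}H\subset\operatorname{End}V$ lie in $Q$. Thus $\beta\in Q$, and $c$ is an integer. As $\alpha$ is primitive in $X^*(T)$, we get $c=1$. ∎

**Lemma 6.3.** *The number $d_\lambda$ is given by Weyl's dimension formula for $\check G$.*

*Proof.* Take $k=\mathbb C$, so that $H=U\rtimes R$. Suppose $U\ne1$, and let $E$ be a simple quotient of the $R$-module $U/[U,U]$. Its weights lie in $Q$, the root lattice of $R$, so $0$ is one of them. By Weyl's character formula, $V_\lambda$ then occurs in $E\otimes V_\lambda$ for $\lambda$ far from the walls. This gives a nonzero $R$-map $\theta:E\to\operatorname{End}V_\lambda$. Letting $e\in E$ act by
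$$(v,w)\mapsto(v+\theta(e)w,\ w)$$
makes $V_\lambda\oplus V_\lambda$ a representation of the quotient $E\rtimes R$ of $H$. It is a nonsplit self-extension of $V_\lambda$.

On the other hand, a self-extension of $\mathcal I_{!*}(\lambda)$ has no subquotient on the boundary of $\mathcal G_\lambda$. It is thus the intermediate extension of a local system on a simply connected orbit, and it splits. Hence $U=1$ for every $V$, and $\mathsf P(\mathbb C)$ is semisimple. In particular $\mathcal I_!(\lambda)=\mathcal I_{!*}(\lambda)$, and $d_\lambda=\dim V_\lambda$. ∎

We return to arbitrary characteristic. Fix a $W$-invariant Euclidean norm on $X\otimes\mathbb R$. The set $\pi=\{\lambda\in X^+:|\lambda|\le r\}$ is saturated, and for this $\pi$ we write $k[H]_r$ and $D(r)$. The next lemma is the main point of the paper. It holds for any connected affine group scheme of finite type containing $\check T$.

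**Lemma 6.4.** *Suppose that $H$ is not reduced, or that $U\ne1$. Then there is a constant $c$ such that*
$$\dim k[H]_{r+c}\ \ge\ 2\dim k[R]_r\qquad\text{for all } r\ge0 .$$

*Proof.* Suppose first that $H$ is reduced and $U\ne1$. Then $k[H]$ is a domain and $k[R]=k[H]^U$. Choose a function $f$ which is not $U$-invariant, and $c$ with $f\in k[H]_c$. The sum $k[R]_r+f\,k[R]_r$ is direct and lies in $k[H]_{r+c}$.

Now suppose that the nilradical $\mathfrak n$ of $k[H]$ is nonzero, and let $H_0$ act by right translation. Each $\mathfrak n^i/\mathfrak n^{i+1}$ is the space of sections of an $H_0$-equivariant coherent sheaf on $H_0$. As an $H_0$-module it is therefore a direct sum of copies of $k[H_0]$. The regular representation is injective, so the $\mathfrak n$-adic filtration splits. We get an isomorphism of $H_0$-modules
$$k[H]\cong k[H_0]^{\oplus m},\qquad m\ge2 .$$
In particular $k[H]$ contains an $H_0$-submodule $M\cong k[R]_r\oplus k[R]_r$.

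Let $M'=k[K]^*\cdot M$ be the $K$-submodule generated by $M$. It is $H_0$-stable because $K$ is normal. It is then $H$-stable because $K\rtimes H_0\to H$ is faithfully flat. The surjection $k[K]^*\otimes M\to M'$ is $\check T$-equivariant, where $\check T$ acts on $K$ by conjugation. Let $c$ bound the norms of the weights of the finite dimensional space $k[K]^*$. Then $M\subset M'\subset k[H]_{r+c}$. ∎

**Theorem 6.5.** *We have $\widetilde G_k\cong\check G_k$, with maximal torus $\check T$, and $\dim\Lambda_\pi(k)=D(\pi)$ for all $\pi$.*

*Proof.* Proposition 5.2, together with (6.1) and Lemmas 6.2 and 6.3, gives
$$\dim k[H]_\pi\ \le\ \dim C_\pi\ \le\ D(\pi)\ =\ \dim k[R]_\pi . \tag{6.6}$$
If $H$ were not reduced, or if $U\neq1$, Lemma 6.4 would give $D(r+c)\ge2D(r)$ for all $r$. Then $D(nc)\ge2^n$ for all $n$. But Weyl's formula bounds $D(r)$ by a polynomial in $r$.

So $H=R$, and equality holds throughout (6.6). Thus $k[H]$ contains every $C_\pi$, and $\widetilde G_k=H$. ∎

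## 7. The case of rings

By Proposition 5.1 and Theorem 6.5, the finitely generated abelian group $\Lambda_\pi(\mathbb Z)$ has the same dimension after tensoring with $\mathbb C$ or with any $\overline{\mathbb F}_p$. It is therefore free. Proposition 5.3 now gives a flat affine monoid scheme $\widetilde G_{\mathbb Z}=\operatorname{Spec}C$ whose geometric fibers are the groups $\check G_k$. The determinant of its action on $F(P_\pi)$ vanishes in no fiber, so it is a unit. Hence $\widetilde G_{\mathbb Z}$ is a group scheme.

To see that it is of finite type, we use a theorem of Andersen and Ramanan–Ramanathan [J, II.14.20].

**(7.1)** For a connected reductive group over an algebraically closed field, and dominant $\lambda,\mu$, the multiplication $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$ is onto.

By Frobenius reciprocity, an equivariant map $\bigotimes\nabla(\gamma_i)\to\nabla(\sum\gamma_i)$ is a scalar multiple of multiplication. So it is onto whenever it is nonzero. Below, the subscripts $\le\gamma$ and $<\gamma$ denote the corresponding saturated sets.

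**Lemma 7.2.** *The ring $C$ is generated by the $C_{\le\gamma}$, $\gamma\in\Gamma$.*

*Proof.* Let $\lambda$ be maximal in $\pi$, and write $\lambda=\gamma_1+\dots+\gamma_n$ with $\gamma_i\in\Gamma$. By induction on the size of $\pi$ it is enough to show
$$C_\pi=C_{\pi\smallsetminus\lambda}+C_{\le\gamma_1}\cdots C_{\le\gamma_n}.$$
The right side lies in the left because weights add. As $C_\pi$ is a finitely generated abelian group, we may check surjectivity over algebraically closed fields $k$. There $C_\pi$ becomes $k[R]_\pi$, with $R=\check G_k$.

If one factor $k[R]_{\le\gamma_i}$ is replaced by $k[R]_{<\gamma_i}$, the product lies in $k[R]_{\pi\smallsetminus\lambda}$. So multiplication induces an $R\times R$-map
$$\bigotimes_i\big(k[R]_{\le\gamma_i}/k[R]_{<\gamma_i}\big)\longrightarrow k[R]_\pi/k[R]_{\pi\smallsetminus\lambda}.$$
It is nonzero: a product of nonzero functions of weights $\gamma_i$ is a nonzero function of weight $\lambda$, and $\lambda$ is not a weight of $k[R]_{\pi\smallsetminus\lambda}$. By (6.1), and (7.1) for $R\times R$, it is onto. ∎

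*Proof of Theorem 1.1.* The group scheme $\widetilde G_{\mathbb Z}$ is affine, flat and of finite type, and its geometric fibers are smooth, connected and reductive. So it is a reductive group scheme. It has the split maximal torus $\check T_{\mathbb Z}$ and the dual root datum. A split reductive group scheme is determined by its root datum [SGA3, XXIII], so $\widetilde G_{\mathbb Z}\cong\check G_{\mathbb Z}$.

For any $k$, Proposition 5.3 now gives an equivalence $\mathsf P(k)\cong\operatorname{Rep}\check G_k$ which is a symmetric tensor functor on flat objects. Every object has a presentation by finite sums of some $P_\pi$, and these are flat and projective in $\mathsf P_\pi(k)$. Both $F(A)\otimes F(B)$ and $F(A*B)$ are right exact in each variable. So $\psi$ extends uniquely to a natural isomorphism of representations for all $A$ and $B$. The constraints are natural, so their compatibility with $\psi$ passes from flat objects to their quotients. This proves the theorem when the center is connected.

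In general, let $Z$ be the center of $G$ and put $G'=(G\times T)/Z$, with $Z$ embedded antidiagonally. The center $Z'\cong T$ of $G'$ is connected, and $G$ is a normal subgroup of $G'$ whose quotient is a torus. The coweight lattice $X'$ of $G'$ contains $X$, and the coroots are the same. We have $G'(\mathcal O)=G(\mathcal O)Z'(\mathcal O)$, and $Z'(\mathcal O)$ acts trivially on the Grassmannian $\mathcal G'$ of $G'$. So $\mathcal G$ is the union of the pieces of $\mathcal G'$ indexed by $X/Q$. This inclusion is compatible with the constructions of sections 2–4.

The group $Z(\mathcal O)$ acts on each $A\in\mathsf P(k)$ by automorphisms. It acts trivially on $F(A)$ because $G(\mathcal O)$ is connected, and hence trivially on $A$ because $F$ is faithful. Thus $A$ is $G'(\mathcal O)$-equivariant. Consequently $\mathsf P(k)$ is the full tensor subcategory of $\operatorname{Rep}\check G'_k$ formed by the representations with weights in $X$. These are the representations of the quotient of $\check G'_k$ by the central torus with character group $X'/X$, and this quotient is $\check G_k$. ∎
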